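\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{QUES}[THM]{Question}
\theoremstyle{definition}
\newtheorem*{DEF}{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{Cartesian Products That Create Sidorenko's Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite graph $H$ has Sidorenko's property if its homomorphism density in every graph of edge density $p$ is at least $p^{|E(H)|}$. Kim, Lee, and Lee proved that this property passes from $H$ to the Cartesian product of $H$ with a tree. It is now known that some bipartite graphs do not have the property. We show that, for a large class of factors, no such hypothesis on $H$ is needed. First, for every $\Delta$ there is an $m$ such that $K_{2,m}\sq H$ has Sidorenko's property for \emph{every} bipartite graph $H$ of maximum degree at most $\Delta$. Here $K_{2,m}$ may be replaced by any graph without isolated vertices that dominates it. Second, for $K_{m,m}$ and the graphs without isolated vertices that dominate it, $m\ge 40(2\Delta+3)^4$ suffices. This applies, for instance, to the $m$-fold blow-up of any tree with at least one edge.
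\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $\Hom(H,G)$ be the set of homomorphisms from $H$ to $G$, and let $t_H(G)=|\Hom(H,G)|/v(G)^{v(H)}$. All graphs are finite and simple, and $v(\cdot)$ and $e(\cdot)$ count vertices and edges. A bipartite graph $H$ has \emph{Sidorenko's property} if
\[
t_H(G)\ge t_{K_2}(G)^{e(H)}\quad\text{for all graphs }G .
\]

Sidorenko \cite{Sid} conjectured that every bipartite graph has this property, and verified it for trees, even cycles, and complete bipartite graphs. Later examples include weakly norming graphs, such as hypercubes \cite{Hatami,CLrefl}, graphs with a vertex complete to the other side \cite{CFS}, graphs with suitable tree decompositions \cite{KLL,CKLL,LiSz,Sz1}, and various subdivisions \cite{CKLL,ILL}. The conjecture itself was recently disproved by OpenAI \cite{OAI}, with a graph on $35$ vertices. One may therefore ask which operations preserve the property, and which ones produce it.

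\medskip

The \emph{Cartesian product} $F\sq H$ has vertex set $V(F)\times V(H)$, and two vertices are adjacent if they agree in one coordinate and are adjacent in the other. Kim, Lee, and Lee \cite[Theorem 1.2]{KLL} proved that if $H$ has Sidorenko's property, then so does $T\sq H$ for every tree $T$. Conlon, Kim, Lee, and Lee \cite{CKLL} proved the same for even cycles in place of trees. Kiem, Parczyk, and Spiegel \cite{KPS} extended this to products $H\sq F\sq Q_k$, where $Q_k$ is the $k$-dimensional hypercube and $F$ has Sidorenko's property and is dominated by $Q_{k+2}$, in the sense defined below.

All these results assume that $H$ has Sidorenko's property. Kim, Lee, and Lee \cite[Question 4.2]{KLL} asked, in effect, whether the assumption can be dropped when the other factor is a sufficiently large hypercube. The closest result that we know for an arbitrary bipartite graph concerns a different operation: Conlon and Lee \cite{CLblow} showed that every bipartite graph has a one-sided blow-up with Sidorenko's property.

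\medskip

We prove product theorems in which $H$ is arbitrary. Following \cite{CLdom}, for graphs $F$ and $K$ with at least one edge, we say that $F$ \emph{dominates} $K$ if
\[
t_F(G)^{1/e(F)}\ge t_K(G)^{1/e(K)}\quad\text{for all graphs }G .
\]
Thus Sidorenko's property is domination of $K_2$. By Jensen's inequality, $K_{r,m}$ dominates $K_{r',m'}$ whenever $r\ge r'$ and $m\ge m'$.

\begin{THM}\label{thm:main}
For every $\Delta\ge1$ there is an integer $m=m(\Delta)$ with the following property. If $H$ is any bipartite graph of maximum degree at most $\Delta$, and $F$ is a graph without isolated vertices that dominates $K_{2,m}$, then $F\sq H$ has Sidorenko's property.
\end{THM}

So the star $K_{1,m}$ preserves Sidorenko's property, by \cite{KLL}, and doubling its center gives a factor that creates the property. One factor serves for all $H$ of a given maximum degree, however many vertices they have. Our bound on $m(\Delta)$ is a tower of height $O(\log 2\Delta)$. When $H$ has $n$ vertices, the same proof shows that $m=(2n)^{O(\log 2\Delta)}$ also suffices. For balanced complete bipartite graphs, a second argument gives a polynomial bound.

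\begin{THM}\label{thm:poly}
Let $\Delta\ge1$ and $m\ge 40(2\Delta+3)^4$. If $H$ is any bipartite graph of maximum degree at most $\Delta$, and $F$ is a graph without isolated vertices that dominates $K_{m,m}$, then $F\sq H$ has Sidorenko's property.
\end{THM}

Many graphs $F$ satisfy these hypotheses. A weakly norming graph dominates each of its subgraphs \cite{Hatami}. For other examples, let $F_0[m]$ be the \emph{$m$-fold blow-up} of $F_0$, in which each vertex becomes $m$ vertices and each edge becomes a copy of $K_{m,m}$. Let $G'$ be the graph on $V(G)^m$ in which two tuples are adjacent if every entry of one is adjacent to every entry of the other. If $F_0$ has Sidorenko's property, then
\[
t_{F_0[m]}(G)=t_{F_0}(G')\ge t_{K_2}(G')^{e(F_0)}=t_{K_{m,m}}(G)^{e(F_0)},
\]
so $F_0[m]$ dominates $K_{m,m}$.

\begin{COR}
Let $H$ be a bipartite graph of maximum degree at most $\Delta$. Then $F\sq H$ has Sidorenko's property in each of the following cases.
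\begin{enumerate}
\item[(i)] $F$ is a connected weakly norming graph containing $K_{2,m(\Delta)}$. In particular, $F$ may be $K_{r,m}$ with $r\ge2$ and $m\ge m(\Delta)$.
\item[(ii)] $F=F_0[m]$, where $F_0$ has Sidorenko's property and no isolated vertices, and $m\ge 40(2\Delta+3)^4$.
\end{enumerate}
\end{COR}

Both proofs construct random homomorphisms of large entropy, as in \cite{LiSz,Sz1,CKLL}. For $K_2\sq H$ our constructions may fall short of the required entropy. We bound the shortfall by the excess entropy available for a small complete bipartite graph. We then show that a product with a large complete bipartite graph inherits the excess of that graph. This is enough when the excess per edge grows sufficiently with the size of the graph. For Theorem \ref{thm:main}, a separate construction handles the case of slow growth. For Theorem \ref{thm:poly}, an extremal choice of the distribution of a single edge forces fast growth.

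\medskip

Section \ref{sec:gain} contains the tools common to both proofs. Theorems \ref{thm:main} and \ref{thm:poly} are proved in Sections \ref{sec:main} and \ref{sec:poly}. Section \ref{sec:conclude} discusses what we have not been able to prove, including the question about hypercubes.

\section{Random Homomorphisms and Their Gain}\label{sec:gain}

All random variables take finitely many values. We write $\HH$ for entropy, $I$ for mutual information, and $Z_S$ for $(Z_i)_{i\in S}$. The \emph{total correlation} of $Z=(Z_1,\dots,Z_k)$ is
\[
\TC(Z)=\sum_i\HH(Z_i)-\HH(Z)=\sum_i I(Z_i;Z_1,\dots,Z_{i-1}),
\]
and $\TC(Z\mid T)$ is defined by conditioning each term on $T$. Total correlation does not increase when variables are deleted, merged into blocks, or passed through independent channels. If every index lies in at most $D$ members of a family $\mathcal S$ of index sets, then the second expression gives
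\begin{equation}\label{eq:shearer}
\sum_{S\in\mathcal S}\TC(Z_S\mid T)\le D\cdot\TC(Z\mid T).
\end{equation}
For an exchangeable sequence $Z_1,Z_2,\dots$, the \emph{increments} $\delta_j=I(Z_{j+1};Z_1,\dots,Z_j)$ are non-decreasing, with $\delta_0=0$. If $T=(Z_{q+1},\dots,Z_{q+\ell})$, then
\begin{equation}\label{eq:pin}
\TC(Z_1,\dots,Z_q\mid T)=\sum_{i=0}^{q-1}(\delta_{\ell+i}-\delta_\ell)\le q(\delta_{\ell+q}-\delta_\ell).
\end{equation}

Let $\pi$ be the law of a pair $(X,Y)$, and put $L=I(X;Y)$. Let $J$ be a bipartite graph with left side $\cA$ and right side $\cB$, and put
\[
\beta_\pi(J)=|\cA|\,\HH(X)+|\cB|\,\HH(Y)-e(J)L .
\]

\begin{DEF}
A \emph{$\pi$-model} of $J$ is a family $Z=(Z_v)_{v\in V(J)}$ in which the variables on $\cA$ have the law of $X$, those on $\cB$ have the law of $Y$, and $(Z_a,Z_b)$ has law $\pi$ for every edge $ab$ with $a\in\cA$. Its \emph{gain} is
\[
g(Z)=\HH(Z)-\beta_\pi(J)=e(J)L-\TC(Z).
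\]
The maximum gain of a $\pi$-model of $J$ is denoted by $\sigma_\pi(J)$.
\end{DEF}

Models exist, since we may put $X$ on every left vertex and $Y$ on every right vertex. We omit $\pi$ from the notation when it is clear, and $K_{r,m}$ always has $r$ left vertices. If $S$ is an independent set of $J$, we may keep $Z_S$ and take $r$ conditionally independent copies of the rest of the model. This is a model of $r$ copies of $J$ glued along $S$. Its entropy is $r\HH(Z)-(r-1)\HH(Z_S)$, so its gain is
\begin{equation}\label{eq:copy}
r\,g(Z)+(r-1)\TC(Z_S).
\end{equation}

\medskip

We now fix conventions for the two theorems. We may assume that $G$ has an edge. If $\pi$ is uniform on the ordered edges of $G$ and $J$ has no isolated vertices, then
\begin{equation}\label{eq:target}
\beta_\pi(J)=e(J)\log(2e(G))-(2e(J)-v(J))\HH(X)\ge\log\Big(v(G)^{v(J)}t_{K_2}(G)^{e(J)}\Big).
\end{equation}

Replacing $H$ by two disjoint copies of itself squares both sides of the desired inequality. We do so, and orient the two copies oppositely. Thus, from now on, $H$ has a bipartition $A\cup B$ with $|A|=|B|=n$, where $n$ is the order of the original graph, and $A$ and $B$ have the same degree sequence.

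For a bipartite graph $K$, the left side of $K\sq H$ consists of the pairs $(z,w)$ with $z$ on the left and $w\in A$, or with $z$ on the right and $w\in B$. The two sides have equal size, and
\[
\beta(K\sq H)=v(K)\beta(H)-2n\,e(K)L .
\]
The restriction of a model to $\{z\}\times V(H)$ is called a \emph{fiber}. Its entropy is $\beta(H)$ plus its gain.

\begin{DEF}
A model of $K\sq H$ is \emph{good} if, for some $\theta\ge0$, every fiber has gain at most $\theta$ and the whole model has gain at least $v(K)\theta$.
\end{DEF}

The next two lemmas use tensor powers restricted to a type class, as in Szegedy \cite{Sz2}. If $\mu$ is a law with rational probabilities, the number of sequences of length $M$ with empirical law $\mu$ is $\exp(M\HH(\mu)+o(M))$, and it is at most $\exp(M\HH(\mu))$. Here and below, $M$ tends to infinity through the factorials.

\begin{LEM}\label{lem:transfer}
Let $F$ be a graph without isolated vertices that dominates a complete bipartite graph $K$. Then $F$ is bipartite and $v(F)/e(F)\le v(K)/e(K)$. If $\pi$ is a law on the ordered edges of $G$ and $K\sq H$ has a good $\pi$-model, then
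\[
\log|\Hom(F\sq H,G)|\ge\beta_\pi(F\sq H).
\]
\end{LEM}

\begin{proof}
For the first assertion, apply domination to a single edge together with many isolated vertices.

Let $\Gamma$ be the graph on $\Hom(H,G)$ in which $f$ and $f'$ are adjacent if $f(w)f'(w)\in E(G)$ for all $w$. As in \cite[Lemma 3.1]{KLL}, homomorphisms $F\sq H\to G$ are the same as homomorphisms $F\to\Gamma$, and likewise for $K$. Put $\eta=\beta(H)+\theta$. The fibers of the good model form a random homomorphism $U=(U_z)_{z\in V(K)}$ from $K$ to $\Gamma$, with
\[
\HH(U_z)\le\eta\quad\text{and}\quad\HH(U)\ge v(K)\eta-2n\,e(K)L .
\]
Since $\theta\ge0$, it is enough to prove that
\begin{equation}\label{eq:transfer}
\log|\Hom(F,\Gamma)|\ge v(F)\eta+\frac{e(F)}{e(K)}\big(\HH(U)-v(K)\eta\big).
\end{equation}

In proving \eqref{eq:transfer} we may perturb the law of $U$ to a rational one with the same support, changing $\HH(U)$ and $\eta$ arbitrarily little. Let $S$ consist of the sequences in $V(\Gamma)^M$ whose empirical law is the law of some $U_z$. Let $\Gamma_M$ be the graph on $S$ with coordinatewise adjacency. Then $|S|\le v(K)e^{M\eta}$ and $|\Hom(K,\Gamma_M)|\ge\exp(M\HH(U)+o(M))$. By domination,
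\[
|\Hom(F,\Gamma)|^M\ge|\Hom(F,\Gamma_M)|\ge|\Hom(K,\Gamma_M)|^{e(F)/e(K)}\,|S|^{v(F)-v(K)e(F)/e(K)} .
\]
The exponent of $|S|$ is not positive, so \eqref{eq:transfer} follows as $M\to\infty$.
\end{proof}

The following lemma lets a product inherit the gain of a complete bipartite graph. For $k=1$ it is an entropy form of the step Sidorenko property \cite{KMPW} of that graph.

\begin{LEM}\label{lem:lift}
Let $K=K_{r,m}$, and let $(U,V)$ have law $\nu$. Suppose that $X_1,\dots,X_k$ are functions of $U$, that $Y_1,\dots,Y_k$ are functions of $V$, and that each $(X_i,Y_i)$ has law $\pi$. Then
\[
\sigma_\nu(K)\ge k\,\sigma_\pi(K)-e(K)\big(\TC(X_1,\dots,X_k)+\TC(Y_1,\dots,Y_k)\big).
\]
\end{LEM}

\begin{proof}
The maximum entropy of a $\nu$-model of $K$ is a concave function of $\nu$. Hence $\sigma_\nu(K)$ is continuous on the laws with a given support. The condition that all $(X_i,Y_i)$ have the same law is a rational linear system in $\nu$. By approximation, we may therefore assume that $\nu$, and with it $\pi$, is rational.

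Define a bipartite graph $T(\nu)$ as follows. Its left and right vertices are the sequences of length $M$ whose empirical laws are those of $U$ and $V$, respectively. Two sequences are adjacent if their joint empirical law is $\nu$. A side-preserving homomorphism $K\to T(\nu)$ is a sequence of $M$ tuples whose empirical law is that of a $\nu$-model of $K$. There are polynomially many empirical laws, and rational points are dense in the polytope of laws of $\nu$-models. So the number of these homomorphisms is
\begin{equation}\label{eq:types}
\Phi(\nu)=\exp\big(M(\beta_\nu(K)+\sigma_\nu(K))+o(M)\big).
\end{equation}

Complete bipartite graphs are weakly norming \cite{Hatami}. That is, the function
\[
\|W\|=\Big(\sum_{u_1,\dots,u_r}\sum_{v_1,\dots,v_m}\prod_{i,j}W(u_i,v_j)\Big)^{1/rm}
\]
is convex on non-negative matrices, as two applications of H\"older's inequality show. In particular, averaging $W$ over a group acting on its rows and columns does not increase $\|W\|$. We use this twice. Write $e=e(K)$, $U'=(X_1,\dots,X_k)$ and $V'=(Y_1,\dots,Y_k)$, and let $\nu'$ be the law of $(U',V')$.

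The natural projection $T(\nu)\to T(\nu')$ commutes with permutations of the $M$ coordinates. Hence, for some $a,b,c$, it is $a$-to-one on left vertices, $b$-to-one on right vertices, and $c$-to-one on edges. Average the adjacency matrix of $T(\nu)$ over all row and column permutations that preserve the projections. The result equals $c/ab$ on each pair that projects to an edge, so
\[
\Phi(\nu)\ge a^rb^m(c/ab)^{e}\,\Phi(\nu').
\]
The factor in front of $\Phi(\nu')$ is $\exp(M(\beta_\nu(K)-\beta_{\nu'}(K))+o(M))$. By \eqref{eq:types}, we get $\sigma_\nu(K)\ge\sigma_{\nu'}(K)$.

Next, $T(\nu')$ is a subgraph of the $k$-th bipartite tensor power of $T(\pi)$. Permuting the $M$ coordinates separately in each of the $k$ factors acts transitively on the edges of this power. Averaging over this action gives $\Phi(\nu')\ge\rho^{e}\,\Phi(\pi)^k$, where
\[
\rho=\exp\big(M(\HH(\nu')-k\HH(\pi))+o(M)\big)
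\]
is the proportion of edges of the power that lie in $T(\nu')$. We have $\beta_{\nu'}(K)=e\,\HH(\nu')-(e-r)\HH(U')-(e-m)\HH(V')$, and a similar formula for $\pi$. So \eqref{eq:types} gives
\[
\sigma_{\nu'}(K)\ge k\,\sigma_\pi(K)-(e-r)\TC(X_1,\dots,X_k)-(e-m)\TC(Y_1,\dots,Y_k).\qedhere
\]
\end{proof}

\begin{LEM}\label{lem:criterion}
Let $K=K_{r,m}$ and $\theta\ge0$. Let $Z$ be a model of $K_2\sq H$ whose fibers $U$ and $V$, over the left and right vertices of $K_2$, have gain at most $\theta$. If some $A'\subseteq A$ satisfies
\begin{equation}\label{eq:criterion}
|A'|\,\frac{\sigma_\pi(K)}{e(K)}\ge\TC(U_{A'})+\TC(V_{A'})+2\theta-g(Z),
\end{equation}
then $K\sq H$ has a good model.
\end{LEM}

\begin{proof}
Let $\nu$ be the law of $(U,V)$. A $\nu$-model of $K$ of maximum gain is a $\pi$-model of $K\sq H$, and each of its fibers has the law of $U$ or $V$. We have $I(U;V)=2nL+g(U)+g(V)-g(Z)$. Hence its gain as a $\pi$-model is
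\[
\sigma_\nu(K)+e(K)g(Z)-(e(K)-r)g(U)-(e(K)-m)g(V).
\]
This is at least $\sigma_\nu(K)+e(K)(g(Z)-2\theta)+v(K)\theta$. Apply Lemma \ref{lem:lift} to the pairs $(U_w,V_w)$ with $w\in A'$. By \eqref{eq:criterion}, the gain is at least $v(K)\theta$.
\end{proof}

\section{Products with $K_{2,m}$}\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}. Let $(X,Y)$ have law $\pi$, and let $Y_1,Y_2,\dots$ be conditionally independent copies of $Y$ given $X$. Put
\[
h_j=\TC(Y_1,\dots,Y_j)=jL-I(X;Y_1,\dots,Y_j).
\]
The increments $\delta_j=h_{j+1}-h_j$ of this exchangeable sequence are non-decreasing. In particular, $h_{i+j}\ge h_i+h_j$ and $h_j\le j\delta_j$.

Let $J$ be a bipartite graph with sides $\cA$ and $\cB$. A family $Z_\cB$ of variables with the law of $Y$ is \emph{admissible} if $Z_{N(a)}$ has the law of $(Y_1,\dots,Y_{d(a)})$ for every $a\in\cA$. Given such a family, sample each $Z_a$ independently from the law of $X$ conditioned on $(Y_1,\dots,Y_{d(a)})=Z_{N(a)}$. This yields a model $Z$ of $J$, which we call the \emph{extension} of $Z_\cB$. Since $\HH(Z_a\mid Z_{N(a)})=\HH(X)-d(a)L+h_{d(a)}$, we have
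\begin{equation}\label{eq:ext}
g(Z)=\sum_{a\in\cA}h_{d(a)}-\TC(Z_\cB).
\end{equation}
For an induced subgraph $J'$, subadditivity of entropy similarly gives
\begin{equation}\label{eq:sub}
g(Z_{V(J')})\le\sum_{a\in\cA\cap V(J')}h_{d_{J'}(a)}.
\end{equation}

The simplest admissible family is $(Y_1,\dots,Y_{|\cB|})$, with total correlation $h_{|\cB|}$. If some vertex is adjacent to all of $\cB$, then \eqref{eq:ext} is non-negative for this family. This is the known entropy proof of the theorem of Conlon, Fox, and Sudakov \cite{CFS}; see \cite{LiSz,Sz1}. For $J=K_{2,m}$ it gives
\begin{equation}\label{eq:K2m}
\sigma(K_{2,m})\ge h_m .
\end{equation}

We need a family whose total correlation per vertex is controlled by the maximum degree of $J$. The construction begins by conditioning on extra samples to reduce correlations, a device familiar from correlation rounding \cite{RT}.

\begin{LEM}\label{lem:local}
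Suppose that $J$ has maximum degree at most $D$, where $D\ge1$, and let $q=D^2$ and $R=(2q)^{q+1}$. Then there is an admissible family with
\[
\TC(Z_\cB)\le\tfrac54|\cB|\,\delta_R .
\]
\end{LEM}

\begin{proof}
Divide $[0,R]$ into $2(2q)^q$ intervals of length $q$. One of them, say $[\ell,\ell+q]$, satisfies $\delta_{\ell+q}-\delta_\ell\le\delta_R/(2(2q)^q)$. Put $T=(Y_{q+1},\dots,Y_{q+\ell})$ and $\tau=\TC(Y_1,\dots,Y_q\mid T)$. By \eqref{eq:pin},
\begin{equation}\label{eq:tau}
(2q)^{q-1}\tau\le\delta_R/4 .
\end{equation}

Say that two vertices of $\cB$ \emph{conflict} if they have a common neighbor. Each vertex conflicts with fewer than $q$ others, so the conflict graph has a proper coloring $c:\cB\to\{1,\dots,q\}$. Initially, give each $b$ the value $Y_{c(b)}$. This family is admissible.

Now process the vertices one at a time, in increasing order of color. When $b$ is reached, let $C_b$ be the tuple of current values of the vertices that conflict with $b$. Sample $Z_b$, with fresh randomness, from the conditional law of $Y_{c(b)}$ given $(T,C_b)$, and make it the new value of $b$. Then $(T,C_b,Z_b)$ and $(T,C_b,Y_{c(b)})$ have the same law. So the current values remain admissible, and the final family $Z_\cB$ is admissible. Put
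\[
\kappa_b=I(Z_b;C_b\mid T)=I(Y_{c(b)};C_b\mid T).
\]
By the chain rule,
\[
\HH(Z_\cB)\ge\HH(Z_\cB\mid T,Y_1,\dots,Y_q)=\sum_b\HH(Z_b\mid T,C_b)=\sum_b\big(\HH(Y)-\delta_\ell-\kappa_b\big).
\]
As $\delta_\ell\le\delta_R$, it remains to show that $\kappa_b\le\delta_R/4$.

Let $P_b$ be the set of vertices other than $b$ that can be reached from $b$ by a path in the conflict graph with decreasing colors. Every entry of $C_b$ is either some $Y_i$ with $c(b)<i\le q$, or some $Z_{b'}$ with $b'\in P_b$. Also, $P_{b'}\subseteq P_b$ for $b'\in P_b$. Using the chain rule in the order of processing, we obtain
\[
\kappa_b\le\TC\big(Y_1,\dots,Y_q,(Z_{b'})_{b'\in P_b}\mid T\big)=\tau+\sum_{b'\in P_b}\kappa_{b'},
\]
where each $Z_{b'}$ counts as a separate variable. Let $S_b=\kappa_b+\sum_{b'\in P_b}\kappa_{b'}$. Then $S_b\le\tau+2\sum S_{b'}$, where the sum is over the at most $q-1$ vertices of smaller color that conflict with $b$. Induction on the color gives $S_b\le(2q)^{c(b)-1}\tau$. Now \eqref{eq:tau} yields $\kappa_b\le\delta_R/4$.
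\end{proof}

The proof of the theorem splits according to the growth of $h_j/j$. In $K_{2,j}\sq H$, the vertices of large degree contribute at least $2nh_j$ to \eqref{eq:ext}, while there are only $(j+2)n$ right vertices. If $h_j/j$ grows slowly, this factor of two pays for the total correlation. Otherwise, Lemma \ref{lem:criterion} applies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ be uniform on the ordered edges of $G$. For $j\ge2$, put
\[
R(j)=\min\big\{(j+2)n,\ (2q)^{q+1}\big\},\qquad\text{where }q=(j+\Delta)^2 .
\]
Both $K_{2,j}\sq H$ and $K_2\sq H$ have maximum degree at most $j+\Delta$ and at most $(j+2)n$ right vertices. By using either $(Y_1,\dots,Y_{|\cB|})$ or Lemma \ref{lem:local}, we see that each of them has an admissible family with
\begin{equation}\label{eq:adm}
\TC(Z_\cB)\le\tfrac54|\cB|\,\delta_{R(j)} .
\end{equation}

Let $j_0=30$ and $j_{i+1}=8R(j_i)$. Let $t$ be the least integer with $(5/4)^t\ge18\Delta^2$, and put $m=j_{t+1}$. Using only the second term in the definition of $R(j)$ bounds $m$ by a number $m(\Delta)$ that does not depend on $n$. Using only the first term gives $m\le30(9n)^{t+1}$. These are the two bounds stated in the introduction.

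The graph $F$ dominates $K_{2,j}$ for every $j\le m$. By Lemma \ref{lem:transfer} and \eqref{eq:target}, it is enough to find a good model of $K_{2,j}\sq H$ for one such $j$. Put
\[
\theta=\sum_{w\in A}h_{d_H(w)}=\sum_{w\in B}h_{d_H(w)} .
\]
By \eqref{eq:sub}, every fiber of an extension has gain at most $\theta$. Write $u_j=h_j/j$.

\medskip
\noindent\emph{Case 1: $\delta_{R(j)}\le\frac32u_j$ for some $j\in\{j_1,\dots,j_t\}$.}
Take an admissible family for $K_{2,j}\sq H$ satisfying \eqref{eq:adm}. Since $j\ge30$,
\[
\TC(Z_\cB)\le\frac{15}{8}\cdot\frac{j+2}{j}\,nh_j\le2nh_j .
\]
By \eqref{eq:ext}, its extension has gain
\[
2\sum_{w\in A}h_{d_H(w)+j}+j\sum_{w\in B}h_{d_H(w)+2}-\TC(Z_\cB)\ge(j+2)\theta+2nh_j-\TC(Z_\cB).
\]
This is at least $(j+2)\theta$, so the model is good.

\medskip
\noindent\emph{Case 2: $\delta_{R(j)}>\frac32u_j$ for every $j\in\{j_1,\dots,j_t\}$.}
For every $R$ we have $h_{8R}\ge7R\delta_R$. Hence $u_{j_{i+1}}\ge\frac78\delta_{R(j_i)}$ for all $i\ge0$, and so $u_{j_{i+1}}\ge\frac54u_{j_i}$ for $1\le i\le t$. With $\delta=\delta_{R(j_0)}$, it follows that
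\[
u_m\ge18\Delta^2\cdot\tfrac78\delta\ge15\Delta^2\delta .
\]

By \eqref{eq:adm} with $j=j_0$, the graph $K_2\sq H$ has an admissible family with total correlation $\xi\le\frac52n\delta$. Let $Z$ be its extension, with fibers $U$ and $V$. By \eqref{eq:ext}, we have $g(Z)\ge2\theta-\xi$.

Choose greedily a set $A'\subseteq A$ of at least $n/\Delta^2$ vertices with pairwise disjoint neighborhoods in $H$. The family $V_{A'}$ is a subfamily of $Z_\cB$. The variables $U_w$ with $w\in A'$ are obtained through independent channels from disjoint blocks of $Z_\cB$. So $\TC(U_{A'})\le\xi$ and $\TC(V_{A'})\le\xi$, and the right side of \eqref{eq:criterion} is at most $3\xi\le\frac{15}2n\delta$. By \eqref{eq:K2m}, the left side for $K=K_{2,m}$ is at least
\[
\frac{n}{\Delta^2}\cdot\frac{u_m}{2}\ge\frac{15}2n\delta .
\]
Lemma \ref{lem:criterion} now gives a good model of $K_{2,m}\sq H$.
\end{proof}

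\section{A Polynomial Bound}\label{sec:poly}

To prove Theorem \ref{thm:poly}, we measure all errors by the numbers $\sigma(i,j)=\sigma_\pi(K_{i,j})$ in place of the $h_j$. This allows us to replace the many rounds of resampling in Lemma \ref{lem:local} by two.

Let $i,j\ge1$. A model of $K_{i,j}$ with left variables $X_1,\dots,X_i$ and right tuple $\bY$ has gain at most
\begin{equation}\label{eq:complete}
\sum_{a=1}^i\big(jL-I(X_a;\bY)\big)-\TC(\bY),
\end{equation}
with equality if the $X_a$ are conditionally independent given $\bY$. By copying the variable with the largest summand, we obtain an optimal model in which the $X_a$ are conditionally independent and identically distributed given $\bY$. By \eqref{eq:ext}, we have $\sigma(i,j)\ge(i-1)h_j\ge0$, so the common summand in this model is non-negative. Adding further copies therefore does not decrease the gain. Thus $\sigma(i,j)$ is non-decreasing in $i$ and, by the same argument, in $j$.

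The first lemma adapts the entropy argument of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT}. Let $J^+$ be obtained from $J$ by adding a left vertex adjacent to every right vertex.

\begin{LEM}\label{lem:upper}
Let $k\ge2$. If $J$ has $\ell$ left vertices and maximum degree at most $k-1$, then $\sigma(J)$ and $\sigma(J^+)$ are both at most $\ell\,\sigma(k,k)/(k-1)$.
\end{LEM}

\begin{proof}
Let $Z$ be a model of $J$ or of $J^+$. In the first case let $Z_0$ be a constant, and in the second let it be the variable at the added vertex. Put $\gamma_a=d(a)L-I(Z_a;Z_0,Z_{N(a)})$ for each left vertex $a$ of $J$. We have
\[
\HH(Z)\le\HH(Z_0)+\HH(Z_\cB\mid Z_0)+\sum_a\HH(Z_a\mid Z_0,Z_{N(a)}).
\]
In both cases this says that $g(Z)\le\sum_a\gamma_a-\TC(Z_\cB\mid Z_0)$. By \eqref{eq:shearer},
\[
(k-1)g(Z)\le\sum_a\big((k-1)\gamma_a-\TC(Z_{N(a)}\mid Z_0)\big).
\]
A summand with $d(a)=0$ is not positive. Any other summand is the gain of a model of $K_{k-1,d(a)}$ or $K_{k,d(a)}$, formed by $(Z_0,Z_{N(a)})$ and $k-1$ conditionally independent copies of $Z_a$. So every summand is at most $\sigma(k,k)$.
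\end{proof}

\begin{LEM}\label{lem:twostep}
Suppose that $J$ has $\ell$ vertices on each side and maximum degree at most $D$, where $D\ge1$. Put $k=2D+1$ and $s=\ell\,\sigma(k,k)/(2D)$. Then $J$ has a model $Z$ with
\[
g(Z)\ge-Ds,\qquad\TC(Z_\cA)\le s,\qquad\TC(Z_\cB)\le(2D+2)s .
\]
\end{LEM}

\begin{proof}
Let $X_0$ have the law of $X$. Let the variables $Y_b$, for $b\in\cB$, be conditionally independent given $X_0$, with each $(X_0,Y_b)$ of law $\pi$. This family is admissible, and we extend it by variables $X_a$, for $a\in\cA$, as in Section \ref{sec:main}. Then $(X_0,X_\cA,Y_\cB)$ is a model of $J^+$ with gain $\sum_ah_{d(a)}\ge0$. In particular,
\begin{equation}\label{eq:apex}
\HH(X_\cA,Y_\cB\mid X_0)\ge\beta(J)-\ell L .
\end{equation}
The total correlation of the $\ell+1$ left variables is
\[
\tau=\sum_aI(X_0;X_a)+\TC(X_\cA\mid X_0).
\]
Keep these variables, and take two conditionally independent copies of $Y_\cB$. This is a model of $J_1^+$, where $J_1$ has $\ell$ left vertices and maximum degree at most $2D$. By \eqref{eq:copy} its gain is at least $\tau$, so Lemma \ref{lem:upper} gives $\tau\le s$.

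Now let $Z_\cA=X_\cA$, and sample each $Z_b$ independently from the conditional law of $Y_b$ given $X_{N(b)}$. This is a model of $J$, and $\TC(Z_\cA)\le\tau\le s$. For each $b$,
\begin{align*}
\HH(Y_b\mid X_{N(b)})&=\HH(Y_b\mid X_0,X_{N(b)})+I(X_0;Y_b,X_{N(b)})-I(X_0;X_{N(b)})\\
&\ge\HH(Y_b\mid X_0,X_\cA)+L-I(X_0;X_{N(b)}).
\end{align*}
Moreover, by \eqref{eq:shearer},
\[
\sum_bI(X_0;X_{N(b)})\le\sum_b\Big(\sum_{a\in N(b)}I(X_0;X_a)+\TC(X_{N(b)}\mid X_0)\Big)\le D\tau .
\]
Combining these bounds with \eqref{eq:apex}, we obtain
\[
\HH(Z)=\HH(X_\cA)+\sum_b\HH(Y_b\mid X_{N(b)})\ge\HH(X_\cA,Y_\cB\mid X_0)+\ell L-D\tau\ge\beta(J)-Ds .
\]

Finally, keep $Z_\cB$ and take two conditionally independent copies of $Z_\cA$. By \eqref{eq:copy} and Lemma \ref{lem:upper}, we have $2g(Z)+\TC(Z_\cB)\le2s$. This gives the last inequality.
\end{proof}

It remains to show that $\sigma(m,m)/m^2$ grows. This is false for some laws $\pi$, so we impose the condition
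\begin{equation}\label{eq:hyper}
I(X;Y\mid T)\ge L-\frac{I(X;T)+I(Y;T)}{m}
\end{equation}
for every $T$ jointly distributed with $(X,Y)$. It is an information-theoretic form of hypercontractivity; compare \cite{Nair}.

\begin{LEM}\label{lem:growth}
Let $m=rk$ with integers $k\ge2$ and $r\ge4$. If $\pi$ satisfies \eqref{eq:hyper}, then
\[
\frac{\sigma(m,m)}{m^2}\ge\frac{r}{8k^3}\,\sigma(k,k).
\]
\end{LEM}

\begin{proof}
Take an optimal model of $K_{k,k}$ whose left variables $\bX=(X_1,\dots,X_k)$ are conditionally independent and identically distributed given the right tuple $\bY$. Extend them to an infinite sequence $X_1,X_2,\dots$ of such copies, and let $\varepsilon_j=I(X_{j+1};X_1,\dots,X_j)$. By \eqref{eq:complete} with the sides exchanged, some entry $Y^*$ of $\bY$ satisfies
\[
\gamma:=kL-I(\bX;Y^*)\ge\sigma(k,k)/k .
\]

Fix $j\ge0$, and let $T=(X_{k+1},\dots,X_{k+j})$. Sample $Y'$ from the conditional law of $Y^*$ given $\bX$, conditionally independently of $T$. Each $(X_i,Y')$ with $i\le k$ has law $\pi$, and $I(\bX;Y'\mid T)=kL-\gamma-I(Y';T)$. By \eqref{eq:pin} and \eqref{eq:hyper},
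\begin{align*}
k(\varepsilon_{j+k}-\varepsilon_j)&\ge\TC(\bX\mid T)-\TC(\bX\mid T,Y')\\
&=\sum_{i=1}^kI(X_i;Y'\mid T)-I(\bX;Y'\mid T)\\
&\ge\gamma-\frac km\,\varepsilon_j+\Big(1-\frac km\Big)I(Y';T).
\end{align*}
Hence $\varepsilon_{j+k}\ge(1-1/m)\varepsilon_j+\gamma/k$. Since $(1-1/m)^r\ge1/2$, this gives $\varepsilon_{ik}\ge i\gamma/(2k)$ for $0\le i\le r$. Therefore
\[
\TC(X_1,\dots,X_m)=\sum_{j=0}^{m-1}\varepsilon_j\ge k\sum_{i=0}^{r-1}\varepsilon_{ik}\ge\frac{r(r-1)}{4}\,\gamma .
\]

As noted after \eqref{eq:complete}, the model $(X_1,\dots,X_m,\bY)$ of $K_{m,k}$ has non-negative gain. Keep its left variables, and take $r$ conditionally independent copies of $\bY$. By \eqref{eq:copy},
\[
\sigma(m,m)\ge\frac{r(r-1)^2}{4}\,\gamma\ge\frac{r^3}{8k}\,\sigma(k,k).
\]
Dividing by $m^2=r^2k^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Put $D=\Delta+1$ and $k=2D+1=2\Delta+3$. Since domination is transitive, we may assume that $m=40k^4$.

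Let $v=v(F\sq H)$ and $e=e(F\sq H)$. By Lemma \ref{lem:transfer}, the graph $F$ is bipartite and $v/(2e)\le v(F)/(2e(F))\le1/m$. Among all laws on the ordered edges of $G$, choose $\pi$ to maximize
\[
\beta_\pi(F\sq H)=\frac v2\big(\HH(X)+\HH(Y)\big)-e\,I(X;Y).
\]
For any $T$, each conditional law of $(X,Y)$ given $T$ is also a law on ordered edges. Averaging over $T$ gives
\[
\frac v2\big(\HH(X\mid T)+\HH(Y\mid T)\big)-e\,I(X;Y\mid T)\le\beta_\pi(F\sq H),
\]
which implies \eqref{eq:hyper}. So Lemma \ref{lem:growth} with $r=40k^3$ yields
\[
\sigma(m,m)/m^2\ge5\,\sigma(k,k).
\]

Apply Lemma \ref{lem:twostep} to $K_2\sq H$, with $\ell=2n$ and $s=n\,\sigma(k,k)/D$. Let $Z$ be the resulting model, with fibers $U$ and $V$. By Lemma \ref{lem:upper}, both fibers have gain at most $\theta=s/2$. The variables $U_A$ lie on the left side and the variables $V_A$ lie on the right side. So, for $A'=A$, the right side of \eqref{eq:criterion} is at most
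\[
s+(2D+2)s+s+Ds=\Big(3+\frac4D\Big)n\,\sigma(k,k)\le5n\,\sigma(k,k)\le n\,\frac{\sigma(m,m)}{m^2}.
\]
By Lemma \ref{lem:criterion}, the graph $K_{m,m}\sq H$ has a good model. Lemma \ref{lem:transfer} then gives $\log|\Hom(F\sq H,G)|\ge\beta_\pi(F\sq H)$. By the choice of $\pi$, this is at least the value for the uniform law, and \eqref{eq:target} finishes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\noindent{\bf Factors of graphs with Sidorenko's property}.
Let $H$ be the counterexample of \cite{OAI}. By Theorem \ref{thm:main}, both $K_{2,m}$ and $K_{2,m}\sq H$ have Sidorenko's property for large $m$, although $H$ does not. So the property does not pass to Cartesian factors. The same graph shows that isolated vertices of $F$ must be excluded. Adding them to $F$ does not affect domination, but each one adds a disjoint copy of $H$ to the product, and sufficiently many copies destroy the inequality.

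Our results exchange the hypothesis on one factor for a stronger hypothesis on the other. They do not decide whether the product of two arbitrary graphs with Sidorenko's property has the property.

\medskip

\noindent{\bf Hypercubes and stars}.
Theorem \ref{thm:main} gives a positive answer to the question of Kim, Lee, and Lee with $K_{2,m}$ in place of the hypercube. We have not settled the question as they asked it. The shortfall in our constructions is paid for by pairs of vertices with many common neighbors, whereas two vertices of $Q_k$ have at most two. For the same reason, we do not know whether $K_{2,m}$ can be replaced by a star.

\begin{QUES}
For every bipartite graph $H$, is there an $m$ such that $K_{1,m}\sq H$ has Sidorenko's property?
\end{QUES}

\noindent{\bf The dependence on the degree}.
We do not expect our bounds to be sharp, and we have no lower bound that grows with $\Delta$. The tower in Theorem \ref{thm:main} comes from iterating the exponential bound in Lemma \ref{lem:local}.

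\begin{QUES}
Does Theorem \ref{thm:main} hold with $m(\Delta)$ polynomial, or even linear, in $\Delta$?
\end{QUES}

\end{document}
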